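\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\almost}{\rightsquigarrow}
\newcommand{\rmax}{\mathfrak{m}}

\begin{document}

\title{Symplectic ellipsoids which avoid the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
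Faisal recently gave an obstruction to embedding an ellipsoid into the complement of the monotone fiber of a toric manifold. We prove that in dimension four this obstruction is sharp precisely when it is at least as strong as the volume constraint. For the four-ball, removing the Clifford torus replaces the whole Fibonacci staircase by the curve $3x/(x+1)$. We compute the resulting embedding function for $1\le x\le 64/9$ and for $x\ge 16$, and we give new sharp embeddings in every higher dimension. For $64/9<x<16$ we determine the function only up to a factor $\sqrt{9/8}$, apart from three exact values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

\subsubsection{Ellipsoid embeddings}
For $a_1,\dots,a_n>0$, put
\[
E(a_1,\dots,a_n):=\Big\{z\in\C^n\;:\;\sum_{j=1}^n\frac{\pi|z_j|^2}{a_j}\le 1\Big\},
\]
and let $B^{2n}(r)$ be the interior of $E(r,\dots,r)$. Let $f(x)$ be the infimum of those $r$ for which $E(1,x)$ embeds symplectically into $B^4(r)$. Comparing volumes gives $f(x)\ge\sqrt{x}$. McDuff--Schlenk computed $f$ completely, and we will use the following part of their answer. Here $\tau$ is the golden ratio.

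\begin{thm}[\cite{MS}]\label{thm:MS}
On $[1,\tau^4)$ the graph of $f$ is an infinite staircase, made of horizontal segments and segments of lines through the origin. Its outer corners occur at $x=2,5,\frac{13}{2},\frac{34}{5},\dots$ and lie on the graph of $\frac{3x}{x+1}$. Moreover $f(x)=\frac{x+1}{3}$ on $[\tau^4,7]$, and $f(x)=\frac83$ on $[7,\frac{64}{9}]$.
\end{thm}

\subsubsection{Lagrangian barriers}
Biran \cite{Biran} discovered that deleting a Lagrangian subset can shrink the largest ball which a symplectic manifold contains. A basic example is the Clifford torus in $\CP^n$, whose complement has Gromov width $\frac{n}{n+1}$ times the area of a line, by Biran--Cornea \cite{BC}.

The analogous problem for ellipsoids was taken up by Faisal \cite{Faisal}. Let $(M^{2n},\omega_0)$ be a closed toric manifold with $[\omega_0]=c_1(M)$, and let $T\subset M$ be its monotone fiber. Building on his work with Li \cite{FL}, Faisal proved:

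\begin{thm}[{\cite[Remark 3]{Faisal}}]\label{thm:Faisal}
If $E(a_1,\dots,a_n)$ embeds symplectically into $M\setminus T$, then $\sum_j 1/a_j\ge1$.
\end{thm}

Let $T_r\subset B^{2n}(r)$ be the product of $n$ round circles of area $\frac{r}{n+1}$. This becomes the Clifford torus when the ball is compactified to $\CP^n$. Following \cite{Faisal}, put
\[
c(a_1,\dots,a_n):=\inf\{r\;:\;E(a_1,\dots,a_n)\text{ embeds symplectically into }B^{2n}(r)\setminus T_r\},
\]
and write $c(x):=c(1,x)$. Theorem~\ref{thm:Faisal} gives
\begin{equation}\label{eq:Faisal}
c(a_1,\dots,a_n)\ \ge\ (n+1)\Big(\sum_{j=1}^n\frac1{a_j}\Big)^{-1},
\end{equation}
and in particular $c(x)\ge\frac{3x}{x+1}$.\footnote{The same function arises from Hind's folding construction \cite{Hind} for stabilized ellipsoids.} In \cite[Corollary 2]{Faisal} equality is obtained for nearly round ellipsoids by using the inclusion map. In dimension four this covers $1\le x\le2$. The inclusion is no longer adequate for longer ellipsoids, which leaves open:

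\begin{question}\label{q:sharp}
For which ellipsoids is the obstruction of Theorem~\ref{thm:Faisal} sharp?
\end{question}

\subsection{Main results}

We write $E\almost U$ if $\la E$ embeds symplectically into $U$ for every $\la<1$. Here $\la E(a_1,\dots,a_n):=E(\la a_1,\dots,\la a_n)$.

\subsubsection{Toric surfaces}
There are five monotone toric surfaces, and their degrees $d=c_1(M)^2$ are $9,8,8,7,6$.

\begin{thm}\label{thm:surfaces}
Let $M$ be a monotone toric surface of degree $d$.
\begin{enumerate}
\item If $a+b\le d$, then $E(a,b)\almost M\setminus T$ if and only if $\frac1a+\frac1b\ge1$.
\item For every integer $k\ge d-1$ we have $E(d/k,k)\almost M\setminus T$.
\end{enumerate}
For $M=\CP^2$ the same statements hold with $M\setminus T$ replaced by $B^4(3)\setminus T_3$.
\end{thm}

The volume constraint reads $ab\le d$, so the embeddings in (2) fill all the volume in the limit. On the critical curve $\frac1a+\frac1b=1$ we have $ab=a+b$. Thus (1) gives a complete answer to Question~\ref{q:sharp} in dimension four:

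\begin{cor}\label{cor:sharp}
Suppose that $\frac1a+\frac1b=1$. Then $E(a,b)\almost M\setminus T$ if and only if the volume of $E(a,b)$ is at most that of $M$.
\end{cor}

\begin{example}
Consider $S^2\times S^2$ with both factors of area $r$, and delete the product of the equators. For $1\le x\le3+2\sqrt2$, the infimal $r$ for which the result contains $E(1,x)$ is $\frac{2x}{x+1}$.
\end{example}

\subsubsection{The four-ball}

\begin{thm}\label{thm:ball}
We have
\[
c(x)=\begin{cases}
\frac{3x}{x+1} & 1\le x\le\tau^4,\\[2pt]
\frac{x+1}{3} & \tau^4\le x\le7,\\[2pt]
\frac83 & 7\le x\le\frac{64}{9},\\[2pt]
\sqrt{x} & x\in\{9,\frac{100}{9},\frac{121}{9}\}\ \text{ or }\ x\ge16.
\end{cases}
\]
In particular $c(x)=\frac{3x}{x+1}$ if and only if $x\le\tau^4$.
\end{thm}

Comparing with Theorem~\ref{thm:MS}, we see that the Clifford torus is a barrier for $E(1,x)$ at every $x\in[1,\tau^4)$ except the outer corners of the staircase. It is not a barrier for $x\in[\tau^4,\frac{64}{9}]$ or for $x\ge16$. Some values are listed in Table~\ref{table}.

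\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
x & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 9\\ \hline
f(x) & 1 & 2 & 2 & 2 & 5/2 & 5/2 & 8/3 & 3\\ \hline
c(x) & 3/2 & 2 & 9/4 & 12/5 & 5/2 & 18/7 & 8/3 & 3\\ \hline
\end{array}
\]
\caption{The effect of deleting the Clifford torus.}\label{table}
\end{table}

\begin{remark}\label{rmk:gap}
Theorem~\ref{thm:ball} falls short of a full computation of $c$. For the remaining $x\in(\frac{64}{9},16)$ we prove only that $\sqrt{x}\le c(x)\le\sqrt{9x/8}$. We do not know whether $c(x)=f(x)$ there.
\end{remark}

\subsubsection{Higher dimensions}
For $n\ge3$ we have the following partial answer to Question~\ref{q:sharp}.

\begin{thm}\label{thm:higher}
Let $n\ge2$, and let $r$ be the right hand side of \eqref{eq:Faisal}. Then $c(a_1,\dots,a_n)=r$ in each of the following cases:
\begin{enumerate}
\item $a_1\le r/2$, $a_n\le2r$, and $a_j\le r$ for $1<j<n$;
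\item $(a_1,\dots,a_n)=\big(1,x,\frac{3x}{x+1},\dots,\frac{3x}{x+1}\big)$ with $1\le x\le\tau^4$.
\end{enumerate}
\end{thm}

For instance, (1) gives $c(2,3,6)=4$, although $E(2,3,6)$ is not contained in the closure of $B^6(4)$. The ellipsoid in (2) with $x=\tau^4$ has the same volume as the ball.

\subsubsection{Method and earlier work}
All of our lower bounds come from Theorems~\ref{thm:MS} and~\ref{thm:Faisal} or from volume. Our contribution is the construction of embeddings which miss the torus. We take an anticanonical divisor close to the toric boundary which vanishes to high weighted order at a point $p$. Its logarithmic potential has a large singularity at $p$, from which we extract an ellipsoid. The same potential keeps $T$ Lagrangian without changing its area class.

Several ingredients come from earlier work.
\begin{itemize}
\item The passage from ample classes on blowups to embeddings goes back to McDuff--Polterovich \cite{MP}. Gluing in a toric potential by a regularized maximum is the method of Witt Nystr\"om \cite{WN}.
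\item The link between divisors disjoint from a submanifold and K\"ahler forms for which it is isotropic is due to Duval--Sibony \cite{DS}.
\item With no torus present, singular curves were used to embed ellipsoids by Opshtein \cite{Ops}, and almost toric fibrations by Casals--Vianna \cite{CV}. The role of the nodal cubic for weights up to $64/9$ appears in the work of Dumnicki--Harbourne--K\"uronya--Ro\'e--Szemberg \cite{DHKRS} on valuations.
\end{itemize}

\subsection{Outline}
In \S\ref{sec:background} we fix conventions and prove a relative Moser lemma. In \S\ref{sec:criterion} we give an algebraic criterion, valid in all dimensions, for an ellipsoid to embed into $M\setminus T$. In \S\ref{sec:nodal} we verify it on surfaces using nodal anticanonical curves. The theorems above are deduced in \S\ref{sec:computations}.

\section{K\"ahler potentials and monotone fibers}\label{sec:background}

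\subsection{Conventions}
We normalize $d^c$ so that $dd^c=\frac{i}{2\pi}\bdy\bar\bdy$. Thus $d^c\log|g|^2=\frac1{2\pi}d\arg g$ for a nonvanishing holomorphic function $g$.

Fix a smooth even convex function $\chi:\R\to\R$ with $\chi(t)=|t|$ for $|t|\ge1$. The \emph{regularized maximum} is
\[
\rmax(x,y):=\tfrac12\big(x+y+\chi(x-y)\big).
\]
It lies between $\max(x,y)$ and $\max(x,y)+1$, and it equals $\max(x,y)$ when $|x-y|\ge1$. It is convex, and its two partial derivatives are nonnegative with sum $1$. Hence, for a real $(1,1)$-form $\eta$ and smooth functions $\varphi_1,\varphi_2$, if both forms $\eta+dd^c\varphi_i$ are positive (resp.\ semipositive), then so is $\eta+dd^c\rmax(\varphi_1,\varphi_2)$.

\subsection{Geometric setup}
We view $M$ as the smooth toric Fano variety of a reflexive polytope $\Delta\subset\R^n$. The space $H^0(M,-K)$ has a monomial basis $\{s_m\}$ indexed by $m\in\Delta\cap\Z^n$. The section $s_0$ cuts out the toric boundary. Choose constants $c_m>0$, and give $-K$ and its powers the Hermitian metric determined by
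\[
\|s\|^2=\frac{|s|^2}{\sum_m c_m|s_m|^2}.
\]
Its curvature is a toric K\"ahler form $\omega_0$ with moment polytope $\Delta$. By Delzant's theorem this is the symplectic manifold of the introduction. The monotone fiber $T$ is the fiber over $0\in\Delta$. On the open orbit, the moment map is the gradient of $-\log\|s_0\|^2$ in logarithmic coordinates. Therefore
\begin{equation}\label{eq:crit}
d\log\|s_0\|^2=0\quad\text{at every point of }T.
\end{equation}

We call $s\in H^0(M,-K)$ \emph{admissible} if $|s/s_0-1|<1$ on $T$. In this case $s/s_0$ has a holomorphic logarithm near $T$. Together with \eqref{eq:crit} this shows that
\begin{equation}\label{eq:exact}
\big(d^c\log\|s\|^2\big)\big|_T=\tfrac1{2\pi}\,d\arg(s/s_0)\big|_T\quad\text{is exact.}
\end{equation}

For $M=\CP^n$ we take $\omega_0$ to be the Fubini--Study form for which a line has area $n+1$. Then $s_0=Z_0\cdots Z_n$ and $T=\{|Z_0|=\dots=|Z_n|\}$. With $H_\infty:=\{Z_0=0\}$, there is a symplectomorphism
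\begin{equation}\label{eq:ball}
\CP^n\setminus(T\cup H_\infty)\ \cong\ B^{2n}(n+1)\setminus T_{n+1}.
\end{equation}

\subsection{A relative Moser lemma}
Throughout, $H\subset M$ denotes a closed smooth complex hypersurface disjoint from $T$. It is allowed to be empty.

\begin{lemma}\label{lem:moser}
Let $\omega_1=\omega_0+dd^c\varphi$ be a K\"ahler form such that $(d^c\varphi)|_T$ is exact. Then there is a symplectomorphism $(M,\omega_0)\to(M,\omega_1)$ preserving both $T$ and $H$.
\end{lemma}

\begin{proof}
Subtracting an exact form from $d^c\varphi$, we get a one-form $\beta$ with $d\beta=\omega_1-\omega_0$ whose pullback to $T$ vanishes. The forms $\omega_t=\omega_0+t\,d\beta$ are K\"ahler for $t\in[0,1]$. For each of them $T$ is Lagrangian and $H$ is symplectic.

Let $N_t$ be the $\omega_t$-orthogonal complement of the tangent bundle of $H$. Choose a smooth family of functions $g_t$, vanishing on $H$ and near $T$, such that $dg_t=\beta$ on $N_t$. Define $X_t$ by $\omega_t(X_t,\cdot)=dg_t-\beta$. The right hand side annihilates the tangent spaces of $T$, so $X_t$ is tangent to $T$. It also annihilates $N_t$, so $X_t$ is tangent to $H$. The flow of $X_t$ pulls back $\omega_t$ to $\omega_0$.
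\end{proof}

\section{An embedding criterion}\label{sec:criterion}

\subsection{Statement}
Let $u=(u_1,\dots,u_n)$ be holomorphic coordinates centered at a point $p\in M$, and fix $a=(a_1,\dots,a_n)\in\R_{>0}^n$. For a nonzero germ $g=\sum_I g_Iu^I$, its \emph{weighted order} is
\[
\nu(g):=\min\Big\{\sum_j I_j/a_j\;:\;g_I\ne0\Big\}.
\]
We extend $\nu$ to sections of line bundles using any local holomorphic frame.

\begin{prop}\label{prop:criterion}
Suppose that $p\notin H$, and that the following two conditions hold.
\begin{enumerate}
\item[(A)] There is an admissible $s\in H^0(M,-K)$ with $\nu(s)\ge1$.
\item[(B)] For some $k\ge1$ there are sections $\sigma_1,\dots,\sigma_l\in H^0(M,-kK)$ with $\nu(\sigma_i)\ge k$ which have no common zero in $M\setminus\{p\}$.
\end{enumerate}
Then $E(a)\almost M\setminus(T\cup H)$.
\end{prop}

Note that (A) forces $s(p)=0$, so $p\notin T$. Decreasing the $a_j$ preserves (A) and (B). For the proof we may therefore assume that the $a_j$ are rational. Choose a positive integer $q$ such that all $qa_j$ are integers, and put
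\[
G(u):=\frac1q\log\sum_j|u_j|^{2qa_j},\qquad S_t(u):=\big(e^{t/(2a_1)}u_1,\dots,e^{t/(2a_n)}u_n\big).
\]
The function $G$ is smooth and plurisubharmonic on $\C^n\setminus\{0\}$, and $G\circ S_t=G+t$. Since $|u_j|^2\le e^{G/a_j}$, termwise estimation of the power series shows that
\begin{equation}\label{eq:order}
\nu(g)\ge k\quad\Longrightarrow\quad\log|g|^2\le kG+O(1)\ \text{ near }p.
\end{equation}

\subsection{The local model}
For $\la,\delta>0$, define
\[
h(u):=\la\,\rmax(G(u),0)+\delta\log(1+|u|^2).
\]
The first term vanishes near the origin. Thus $h$ is smooth, nonnegative and strictly plurisubharmonic on all of $\C^n$. Put $V:=\{G<1\}$, a bounded neighborhood of the origin.

\begin{lemma}\label{lem:model}
The ellipsoid $\la E(a)$ embeds symplectically into $(V,dd^ch)$.
\end{lemma}

\begin{proof}
The function $h$ depends only on $\rho_j:=|u_j|^2$, and $\bdy h/\bdy\rho_j>0$. Put $\mu_j:=\rho_j\,\bdy h/\bdy\rho_j$, and define a smooth map $\Phi:\C^n\to\C^n$ by
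\[
\Phi_j(u):=\Big(\frac1\pi\frac{\bdy h}{\bdy\rho_j}\Big)^{1/2}u_j.
\]
Then $\pi|\Phi_j|^2=\mu_j$ and $\arg\Phi_j=\arg u_j$. On $(\C^*)^n$ we have $d^ch=\frac1{2\pi}\sum_j\mu_j\,d\arg u_j$. Hence $\Phi$ pulls back the standard symplectic form to $dd^ch$, first on $(\C^*)^n$ and then everywhere by continuity.

Next, $\Phi$ preserves the set $J$ of indices at which a point has nonzero coordinates. On the stratum where this set is $J$, the function $h$ is strictly convex in the variables $(\log\rho_j)_{j\in J}$, with gradient $(\mu_j)_{j\in J}$. So $\Phi$ is injective, and is thus an open symplectic embedding.

Finally, differentiating $G\circ S_t=G+t$ gives $\sum_j a_j^{-1}\rho_j\,\bdy G/\bdy\rho_j=1$. It follows that $\sum_j\mu_j/a_j>\la$ on $\bdy V$, so $\Phi(\bdy V)$ misses $\la E(a)$. Hence $\Phi(V)\cap\la E(a)$ is open and closed in $\la E(a)$. It contains the origin, so it is all of $\la E(a)$.
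\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Fix $0<\la<\kappa<1$. We construct a K\"ahler form as in Lemma~\ref{lem:moser} for which $M\setminus(T\cup H)$ contains $\la E(a)$.

\medskip\noindent
\emph{Step 1: a singular potential adapted to $T$.} Put
\[
\varphi_1:=\frac{\kappa}{k}\log\sum_i\|\sigma_i\|^2,\qquad\varphi_2:=\kappa\log\|s\|^2+C_0.
\]
By (B), $\varphi_1$ is smooth on $M\setminus\{p\}$. The function $\varphi_2$ is smooth away from $\{s=0\}$ and tends to $-\infty$ along it. Where they are smooth, both satisfy $\omega_0+dd^c\varphi_i\ge(1-\kappa)\omega_0$. Since $s$ does not vanish on $T$, we can choose $C_0$ so large that $\varphi_2>\varphi_1+1$ on $T$.

Now put $\Psi:=\rmax(\varphi_1,\varphi_2)$. Near each point of $\{s=0\}\setminus\{p\}$ this equals $\varphi_1$. Therefore:
\begin{itemize}
\item $\Psi$ is smooth on $M\setminus\{p\}$, and $\omega_0+dd^c\Psi>0$ there;
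\item $\Psi=\varphi_2$ near $T$, so $(d^c\Psi)|_T$ is exact by \eqref{eq:exact};
\item $\Psi\le\kappa G+O(1)$ near $p$, by (A), (B) and \eqref{eq:order}.
\end{itemize}

\medskip\noindent
\emph{Step 2: inserting the model.} Let $U$ be a small closed polydisk around $p$ in the coordinates $u$. We choose it disjoint from $T\cup H$ and such that $\omega_0=dd^c\theta$ near $U$, with $\theta$ smooth. Then $\Theta:=\theta+\Psi$ is smooth and strictly plurisubharmonic on $U\setminus\{p\}$, and $\Theta\le\kappa G+C_1$ for some constant $C_1$.

Put $a_{\min}:=\min_ja_j$, and choose $\delta>0$ and $\gamma$ with
\[
\la+\delta/a_{\min}<\gamma<\kappa.
\]
Let $h$ be the model potential for these $\la$ and $\delta$. For $t>0$ put
\[
h_t:=h\circ S_t-\gamma t,\qquad V_t:=S_t^{-1}(V)=\{G<1-t\}.
\]
For large $t$, the set $V_t$ lies in the interior of $U$. On $V_t\setminus\{p\}$ we have
\[
h_t-\Theta\ \ge\ -\gamma t-\kappa(1-t)-C_1,
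\]
which tends to $+\infty$ with $t$. On $\bdy U$ the functions $G$ and $\Theta$ are bounded, so there
\[
h_t-\Theta\ \le\ (\la+\delta/a_{\min}-\gamma)\,t+O(1),
\]
which tends to $-\infty$. Hence, for large $t$, the function $\rmax(\Theta,h_t)$ equals $h_t$ on $V_t\setminus\{p\}$ and equals $\Theta$ near $\bdy U$. It extends smoothly over $p$ and is strictly plurisubharmonic on $U$.

\medskip\noindent
\emph{Step 3: conclusion.} Define $\varphi:=\rmax(\Theta,h_t)-\theta$ on $U$, and $\varphi:=\Psi$ outside $U$. Then $\omega_1:=\omega_0+dd^c\varphi$ is a K\"ahler form on $M$, and $(d^c\varphi)|_T$ is exact. The map $S_t$ identifies $(V_t,\omega_1)$ with $(V,dd^ch)$. By Lemma~\ref{lem:model}, $\la E(a)$ embeds into $(M\setminus(T\cup H),\omega_1)$. By Lemma~\ref{lem:moser}, it also embeds into $(M\setminus(T\cup H),\omega_0)$.
\end{proof}

\section{Nodal anticanonical curves}\label{sec:nodal}

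In this section $M$ is a monotone toric surface of degree $d$. We write the local coordinates as $(u,v)$, with $\nu(u)=1/b$ and $\nu(v)=1/a$.

\subsection{Existence}

\begin{lemma}\label{lem:node}
There is an admissible section $s$ whose zero divisor $D$ is reduced and irreducible and has an ordinary node $p$. For $M=\CP^2$ we can arrange that $p\notin H_\infty$.
\end{lemma}

\begin{proof}
For $\CP^2$ take
\begin{equation}\label{eq:cubic}
F:=Z_0Z_1Z_2+\tfrac14(Z_1^3+Z_2^3).
\end{equation}
This is irreducible, being linear in $Z_0$ with coprime coefficients. It has a node at $[1:0:0]$, and $|F/s_0-1|\le\frac12$ on $T$.

In general, $\{s_0=0\}$ is a cycle of rational curves whose nodes are the torus fixed points $p_1,\dots,p_e$. Let $m_i$ be the vertex of $\Delta$ corresponding to $p_i$. The section $s_{m_i}$ is nonzero at $p_i$ and vanishes at the other fixed points. For small $\eps\in\C^e$, put $s_\eps:=s_0+\sum_j\eps_js_{m_j}$. This section is admissible.

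In the toric chart at $p_i$, the function $s_0/s_{m_i}$ is the product of the two coordinates. So $s_\eps/s_{m_i}$ has a unique critical point near $p_i$, and it is nondegenerate. Let $t_i(\eps)$ be the critical value. Then
\[
t_i(0)=0,\qquad\frac{\bdy t_i}{\bdy\eps_j}(0)=\frac{s_{m_j}}{s_{m_i}}(p_i)=\delta_{ij}.
\]
By the inverse function theorem, there are arbitrarily small $\eps$ with $t_1(\eps)=0$ and $t_i(\eps)\ne0$ for $i\ne1$. The curve $\{s_\eps=0\}$ is then obtained from the cycle by smoothing all but one of its nodes. Its smooth locus is connected, so it is irreducible.
\end{proof}

\subsection{Positivity on weighted blowups}
The next lemma shows that an irreducible curve satisfying (A) often supplies (B) as well.

\begin{lemma}\label{lem:nakai}
Let $s\in H^0(M,-K)$ have reduced and irreducible zero divisor $D$, and let $a,b\in\Q_{>0}$. If
\begin{equation}\label{eq:ineqs}
\nu(s)>1\qquad\text{and}\qquad ab\,\nu(s)<d,
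\end{equation}
then condition (B) holds.
\end{lemma}

\begin{proof}
Write $(1/b,1/a)=(w_1,w_2)/\varrho$, with $w_1,w_2$ coprime positive integers and $\varrho\in\Q_{>0}$. Let $\pi:Y\to M$ be the blowup of $p$ with weights $(w_1,w_2)$ in the coordinates $(u,v)$. This is a normal $\Q$-factorial projective surface. Its exceptional curve $\mathcal E$ is irreducible, with $\operatorname{ord}_{\mathcal E}=\varrho\,\nu$ and $\mathcal E^2=-1/(w_1w_2)$.

The strict transform of $D$ is $\wt D=\pi^*D-\varrho\,\nu(s)\,\mathcal E$. Consider the effective $\Q$-divisor
\[
L:=\pi^*D-\varrho\,\mathcal E=\wt D+\varrho\,(\nu(s)-1)\,\mathcal E,
\]
whose support is $\pi^{-1}(D)$. Using $ab=\varrho^2/(w_1w_2)$, we compute
\[
L\cdot\mathcal E=\frac{\varrho}{w_1w_2}>0,\qquad L\cdot\wt D=d-ab\,\nu(s)>0.
\]
In particular $L^2>0$. Any other irreducible curve in $Y$ is not contained in $\pi^{-1}(D)$. It meets this set because $D$ is ample, so it has positive intersection with $L$.

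By the Nakai--Moishezon criterion \cite[Theorem 1.2.23]{Laz}, $L$ is ample. Hence $kL$ is base point free for sufficiently large and divisible $k$. Its sections are precisely the $\sigma\in H^0(M,-kK)$ with $\nu(\sigma)\ge k$, and a basis of them satisfies (B).
\end{proof}

\section{Computations and applications}\label{sec:computations}

\subsection{Toric surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Take $s$ and $p$ from Lemma~\ref{lem:node}. Take $H=H_\infty$ if $M=\CP^2$, and $H=\varnothing$ otherwise. In view of \eqref{eq:ball}, this also covers the assertion about the ball. By Lemma~\ref{lem:nakai} and Proposition~\ref{prop:criterion}, we get $E(a,b)\almost M\setminus(T\cup H)$ for rational $a,b$ whenever \eqref{eq:ineqs} holds in some coordinates at $p$.

(1) If $\frac1a+\frac1b<1$, then the same inequality holds for $\la E(a,b)$ with $\la<1$ close to $1$. So Theorem~\ref{thm:Faisal} excludes the embedding.

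Conversely, suppose that $\frac1a+\frac1b\ge1$ and $a+b\le d$. After an arbitrarily small decrease of $a$ and $b$, they are rational and both inequalities are strict. Choose coordinates at the node in which $s=uv$. Then $\nu(s)=\frac1a+\frac1b>1$ and $ab\,\nu(s)=a+b<d$, which is \eqref{eq:ineqs}.

(2) Changing the second coordinate, we can instead arrange that
\[
s=u(v-u^{k-1}).
\]
Put $a=\la d/k$ and $b=\la k$, with $\la<1$ rational. For $k\ge d-1$ we have $k^2\ge d(k-1)$, which says that $\nu(v)\ge\nu(u^{k-1})$. Therefore $\nu(s)=k/b=1/\la>1$ and $ab\,\nu(s)=\la d<d$. This is again \eqref{eq:ineqs}.
\end{proof}

Corollary~\ref{cor:sharp} follows from (1) and the volume constraint.

\subsection{The four-ball}
For long ellipsoids we use the following theorem of McDuff. Put
\[
N_{a,b}(t):=\#\{(i,j)\in\Z_{\ge0}^2\;:\;ai+bj\le t\}.
\]

\begin{thm}[\cite{McDuff}]\label{thm:McDuff}
The interior of $E(a,b)$ embeds symplectically into $E(a',b')$ if and only if $N_{a,b}(t)\ge N_{a',b'}(t)$ for all $t\ge0$.
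\end{thm}

The next estimate is in the spirit of Buse--Hind \cite{BH}.

\begin{lemma}\label{lem:long}
If $ab=9$ and $a\le\frac34$, then $E(a,b)\almost E(1,9)$.
\end{lemma}

\begin{proof}
Since $N_{1,9}$ jumps only at integers, it suffices to show that $N_{a,b}(t)\ge N_{1,9}(t)$ for integers $t\ge0$. For $t\le8$ we have $N_{1,9}(t)=t+1\le N_{a,b}(t)$, because $a\le1$.

For $t\ge9$, write $t=9e+\rho$ with $0\le\rho\le8$. Summing over rows gives
\[
N_{1,9}(t)-1=\sum_{j=0}^e(t-9j+1)-1=\frac{t^2+11t+\rho(7-\rho)}{18}\le\frac{t^2+12t}{18},
\]
where we used $\rho(7-\rho)\le9+\rho\le t$.

Similarly, write $t=be'+\rho'$ with $e'\in\Z_{\ge0}$ and $0\le\rho'<b$. Then
\[
N_{a,b}(t)>\sum_{j=0}^{e'}\frac{t-bj}{a}=\frac{t^2+bt+\rho'(b-\rho')}{2ab}\ge\frac{t^2}{18}+\frac{t}{2a}\ge\frac{t^2+12t}{18}.
\]
Both counts are integers, so the desired inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball} and Remark~\ref{rmk:gap}]
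We have $c(x)\ge f(x)\ge\sqrt x$. Together with \eqref{eq:Faisal} and Theorem~\ref{thm:MS}, this gives all the lower bounds. For the upper bounds, note that $E(a,ax)\almost B^4(3)\setminus T_3$ implies $c(x)\le3/a$ by rescaling. For $x\ge1$, we have $(x+1)^2\le9x$ if and only if $x\le\tau^4$.
\begin{itemize}
\item For $1\le x\le\tau^4$, take $(a,b)=(\frac{x+1}{x},x+1)$. Then $\frac1a+\frac1b=1$ and $a+b=\frac{(x+1)^2}{x}\le9$, so Theorem~\ref{thm:surfaces}(1) applies.
\item For $\tau^4\le x\le7$, take $(a,b)=(\frac9{x+1},\frac{9x}{x+1})$. Then $a+b=9$ and $\frac1a+\frac1b=\frac{(x+1)^2}{9x}\ge1$, so Theorem~\ref{thm:surfaces}(1) applies again.
\item For an integer $k\ge8$, Theorem~\ref{thm:surfaces}(2) gives $c(k^2/9)\le k/3$. Taking $k=9,10,11$ gives the three isolated values. Taking $k=8$ gives $c(x)\le\frac83$ on $[7,\frac{64}9]$, since $c$ is nondecreasing.
\item For $x\ge16$, take $a=3/\sqrt x\le\frac34$. Lemma~\ref{lem:long} and the case $k=9$ of Theorem~\ref{thm:surfaces}(2) give $E(a,ax)\almost B^4(3)\setminus T_3$.
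\end{itemize}
For $x>\tau^4$ we have $\sqrt x>\frac{3x}{x+1}$, which proves the last assertion of the theorem.

Finally, suppose that $k^2/9\le x\le(k+1)^2/9$ with $k\ge8$. Then $E(1,x)$ is contained in both $\frac xkE(\frac9k,k)$ and $\frac{k+1}{9}E(\frac9{k+1},k+1)$. Hence
\[
c(x)\le\min\Big(\frac{3x}{k},\frac{k+1}{3}\Big)\le\sqrt{\frac{k+1}{k}\,x}\le\sqrt{9x/8}.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Only the upper bounds remain to be proved. Put $N:=n+1$. We apply Proposition~\ref{prop:criterion} to $M=\CP^n$, with $H=H_\infty$ and $p=[1:0:\dots:0]$. Sections of $-kK$ are forms of degree $kN$. Put $z_j:=Z_j/Z_0$.

(1) Rescale so that $r=N$, that is, $\sum_j1/a_j=1$. Put $Q:=Z_0Z_1-\frac12Z_n^2$, and use the coordinates
\[
u_1=z_1-\tfrac12z_n^2,\qquad u_j=z_j\quad(j\ge2).
\]
The section $s:=QZ_2\cdots Z_n$ satisfies $|s/s_0-1|=\frac12$ on $T$. Near $p$ it equals $u_1\cdots u_n$, so $\nu(s)=1$ and (A) holds.

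The hypotheses on the $a_j$ give
\[
\nu(Q)\ge\frac2N,\qquad\nu(Z_1)\ge\min\Big(\frac1{a_1},\frac2{a_n}\Big)\ge\frac1N,\qquad\nu(Z_j)\ge\frac1N\quad(1<j<n).
\]
The only common zero of $Q,Z_1,\dots,Z_{n-1}$ is $p$. So the forms $Q^N,Z_1^{2N},\dots,Z_{n-1}^{2N}$ satisfy (B) with $k=2$. We conclude that $E(a)\almost B^{2n}(N)\setminus T_N$.

(2) Let $a,b$ be rational, with $\frac1a+\frac1b>1$ and $a+b<9$. Consider the cubic $F$ of \eqref{eq:cubic}, with coordinates $(u,v)$ at its node in which $F=uv$. Lemma~\ref{lem:nakai} provides forms $\sigma_i(Z_0,Z_1,Z_2)$ of degree $3k$ and of weighted order at least $k$, with no common zero in $\CP^2$ other than the node.

On $\CP^n$ use the coordinates $(v,u,z_3,\dots,z_n)$, with parameters $(\frac{Na}3,\frac{Nb}3,N,\dots,N)$. The section $s:=FZ_3\cdots Z_n$ is admissible, and
\[
\nu(s)=\frac3N\Big(\frac1a+\frac1b\Big)+\frac{n-2}{N}>1.
\]
The forms $\sigma_i^N$ and $Z_3^{3kN},\dots,Z_n^{3kN}$ have degree $3kN$ and weighted order at least $3k$, and their only common zero is $p$. Thus (A) and (B) hold, and
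\[
E\big(\tfrac{Na}3,\tfrac{Nb}3,N,\dots,N\big)\almost B^{2n}(N)\setminus T_N.
\]
For $x\le\tau^4$ we may let $(a,b)$ increase to $(\frac{x+1}x,x+1)$. After rescaling, this gives
\[
c\big(1,x,\tfrac{3x}{x+1},\dots,\tfrac{3x}{x+1}\big)\le\tfrac{3x}{x+1},
\]
and $\frac{3x}{x+1}$ is the right hand side of \eqref{eq:Faisal} for this ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biran} P. Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. 11 (2001).

\bibitem{BC} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem{BH} O. Buse and R. Hind, \emph{Ellipsoid embeddings and symplectic packing stability}, Compos. Math. 149 (2013).

\bibitem{CV} R. Casals and R. Vianna, \emph{Full ellipsoid embeddings and toric mutations}, Selecta Math. 28 (2022).

\bibitem{DHKRS} M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e and T. Szemberg, \emph{Very general monomial valuations of $\mathbb P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017).

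\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995).

\bibitem{Faisal} S. Faisal, \emph{Packing integral Lagrangian tori}, arXiv:2612.00357.

\bibitem{FL} S. Faisal and Y. Li, \emph{Lagrangian capacity and chain level string topology}, arXiv:2606.20051.

\bibitem{Hind} R. Hind, \emph{Some optimal embeddings of symplectic ellipsoids}, J. Topol. 8 (2015).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{McDuff} D. McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. 88 (2011).

\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).

\bibitem{MS} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).

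\bibitem{Ops} E. Opshtein, \emph{Symplectic packings in dimension 4 and singular curves}, J. Symplectic Geom. 13 (2015).

\bibitem{WN} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

\end{thebibliography}

\end{document}
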